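\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{concl}[defn]{Conclusion}
\newtheorem{conv}[defn]{Convention}
\newtheorem{claim}[defn]{Claim}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{obs}[defn]{Observation}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{expl}[defn]{Example}
\newtheorem{cited}{Theorem}
\renewcommand{\thecited}{\Alph{cited}}

\newcommand{\vp}{\varphi}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\par\smallskip}

\begin{document}

\title{Edge orientation and the depth of independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric formula is $I^m_k$ if there are $m$ disjoint infinite sets, each independent over the union of any $k-1$ of the others. Malliaris proved that a formula which is $I^{n+1}_n$ but not $I^{n+1}_{n+1}$ gives rise to $SOP_3$. We find the exact extent of this phenomenon and prove its converse. For $k<k'$, the existence of a symmetric formula which is $I^m_k$ but not $I^{m'}_{k'}$ is equivalent to the conjunction of $SOP_3$ and the independence property if $m'\leq\min(m,2k-1)$, and to the independence property alone otherwise. For arbitrary values of the four parameters, such a formula forces $SOP_3$ precisely when a homomorphism condition holds between two explicit graphs. We deduce sharp bounds on edge density, and give constellations which characterize each $SOP_n$ among theories with the independence property.
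\end{abstract}

\maketitle

\section{Introduction}

Depth of independence, introduced by Malliaris in \cite{Mal}, measures how far a family of pairwise random sets is from being jointly random. An edge relation is $I^m_k$ when there are $m$ disjoint infinite sets, each independent over any $k-1$ of the others taken together (Definition \ref{depth} below). The edge relation of the triangle-free random graph, for instance, is $I^3_2$ but not $I^3_3$. Malliaris showed that a failure of this shape always comes from order: if an edge relation is $I^{n+1}_n$ but not $I^{n+1}_{n+1}$, then the theory has Shelah's strong order property $SOP_3$ (Theorem \ref{mal} below).

That theorem concerns the last possible failure of depth, from $m-1$ to $m$. In this article we treat all of them. Say that $T$ \emph{separates} $I^m_k$ from $I^{m'}_{k'}$ if one of its edge relations has the first property and lacks the second. Our main result, Theorem \ref{main}, gives the following for all $k<k'$ and all $m,m'\leq\omega$.
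\begin{itemize}
\item If $m'\leq \min(m,2k-1)$, then $T$ separates $I^m_k$ from $I^{m'}_{k'}$ if and only if $T$ has both $SOP_3$ and the independence property (IP).
\item If $m'>\min(m,2k-1)$, then $T$ separates $I^m_k$ from $I^{m'}_{k'}$ if and only if $T$ has IP.
\end{itemize}
So in an $NSOP_3$ theory any depth $k>m/2$ on $m$ sets already gives full depth $m$, while at $k\leq m/2$ there are counterexamples in the theory of the random graph. Since the first item is an equivalence, its conclusion about $T$ cannot be strengthened either. For arbitrary parameters, including $k'\leq k$, Theorem \ref{criterion} reduces the question of whether separation implies $SOP_3$ to the existence of graph homomorphisms.

The starting point, in Section \ref{s:patterns}, is that $I^m_k$ is a statement about a \emph{directed} graph $\vec D(m,k)$, whose arcs record which sets are independent over which. This digraph is known in combinatorics as the universal digraph for directed local colorings \cite{STZ}. Section \ref{s:orientation} shows that under $NSOP_3$ the directions of the arcs may be forgotten. The tool for this is that, under $NSOP_3$, a relation with an infinite chain contains every finite tournament. That fact is not new: Mutchnik \cite{Mut} proved it for $NSOP_2$ theories using Kim-independence, and Chernikov \cite{Ch} has since proved $SOP_2=SOP_3$. We include a short direct proof of the form we use.

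In the opposite direction, Section \ref{s:examples} builds two edge relations. The first exists in any theory with IP, and shows that $I^m_k$ yields nothing beyond the underlying graph $D(m,k)$. The second exists in any theory with IP and $SOP_3$, and gives the converse to Malliaris' theorem. In Section \ref{s:graphs} we compare the graphs $D(m,k)$; the number $2k-1$ enters as a clique number. Section \ref{s:main} proves the main theorems, derives the consequences for edge density, and extends the characterization from $SOP_3$ to every $SOP_n$.

\section{Preliminaries}

We begin by fixing notation.

\begin{conv} \label{conv} \emph{(Formulas and graphs)}
\begin{enumerate}
\item $T$ is a complete theory with infinite models, and we work in its monster model. Letters $x,y,a,b,\dots$ may denote finite tuples. Formulas may have parameters; this does not affect whether $T$ has IP or $SOP_n$. See also Remark \ref{params}.
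\item An \emph{edge relation} is a symmetric formula $R(x,y)$, regarded as a graph with any loops ignored. We write $R^1$ for $R$ and $R^0$ for $\neg R$.
\item A \emph{digraph} is a nonempty set with an irreflexive relation $\to$. Digraphs are countable unless described as definable. A \emph{graph} is a symmetric digraph, and $\overline\Gamma$ is the graph obtained from $\Gamma$ by adding the reverse of each arc. $K_n$ is the complete graph on $n$ vertices. Subgraphs need not be induced.
\item A \emph{homomorphism} is a map sending arcs to arcs. We write $\Delta\preceq\Gamma$ if every finite subdigraph of $\Delta$ has a homomorphism to $\Gamma$. This relation is transitive.
\item We identify $m$ with $\{i:i<m\}$. The pairs $(m,k)$ and $(m',k')$ always satisfy $2\leq k<\omega$ and $k\leq m\leq\omega$, and likewise with primes.
\end{enumerate}
\end{conv}

\begin{defn} \label{depth} \emph{(\cite{Mal}, Definition 7.2)} Let $R$ be an edge relation.
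\begin{enumerate}
\item $A$ is \emph{independent over} $B$ if for all disjoint finite $\eta,\nu\subseteq B$, some $a\in A$ satisfies $R(a,b)$ for all $b\in\eta$ and $\neg R(a,b)$ for all $b\in\nu$.
\item $R$ is $I^m_k$ if there are disjoint infinite sets $\langle A_i:i<m\rangle$ such that $A_i$ is independent over $\bigcup_{j\in S}A_j$ whenever $S\subseteq m\setminus\{i\}$ and $|S|=k-1$.
\end{enumerate}
\end{defn}

An $I^m_k$ formula has IP, and is $I^{m'}_{k'}$ whenever $m'\leq m$ and $k'\leq k$.

\begin{defn} \emph{(Shelah \cite{Sh500})}
An \emph{infinite chain} for $Q(x,y)$ is a sequence $\langle d_i:i<\omega\rangle$ with $Q(d_i,d_j)$ for all $i<j$. For $n\geq3$, $T$ has $SOP_n$ if some formula $Q$ has an infinite chain while
$Q(x_0,x_1)\land\dots\land Q(x_{n-2},x_{n-1})\land Q(x_{n-1},x_0)$ is inconsistent.
\end{defn}

Simple theories are $NSOP_3$ by \cite{Sh500}. In particular, the theory of the random graph has IP and is $NSOP_3$. Here is the theorem to be improved.

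\begin{cited} \label{mal} \emph{(Malliaris \cite{Mal}, Theorem 7.7)}
Let $2\leq n<\omega$. If some edge relation of $T$ is $I^{n+1}_n$ but not $I^{n+1}_{n+1}$, then $T$ has $SOP_3$.
\end{cited}

We will detect $SOP_3$ by the following version of the two-formula criterion of \cite{Sh500}, \cite{ShUs}.

\begin{cited} \label{two} \emph{(\cite{Ch}, Lemma 2.3)}
Let $\vp(x;y)$, $\psi(x;y)$ be formulas and $\langle b_i,d_i:i<\omega\rangle$ a sequence. Suppose that for all $i<j$, both $\vp(b_j;d_i)$ and $\psi(b_i;d_j)$ hold, and $\{\psi(x;d_i),\vp(x;d_j)\}$ is inconsistent. Then $T$ has $SOP_3$.
\end{cited}

Indeed, a witness is
\[ Q(xy,x'y') := \psi(x;y')\land\vp(x';y)\land\neg\exists w\,\big(\psi(w;y)\land\vp(w;y')\big). \]

\section{Constellations and patterns} \label{s:patterns}

\noindent In this section $T$ is arbitrary and $R$ is an edge relation of $T$.

\begin{defn}
Let $\Gamma$ be a digraph. $R$ is $I(\Gamma)$ if there are disjoint infinite sets $\langle A_v:v\in\Gamma\rangle$ such that each $A_v$ is independent over $\bigcup_{v\to w}A_w$.
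\end{defn}

\begin{defn}
A \emph{$\Gamma$-pattern} $(Z,\lambda,e)$ consists of a linear order $Z$, a labeling $\lambda:Z\to\Gamma$, and a map $e$ from two-element subsets of $Z$ to $\{0,1\}$. A \emph{realization} is a family of distinct tuples $\langle a_p:p\in Z\rangle$ such that
\[ R^{e(p,q)}(a_p,a_q)\quad\text{whenever } q<p \text{ and } \lambda(p)\to\lambda(q). \]
\end{defn}

When $\Gamma$ is a graph, the order on $Z$ plays no role, because $R$ is symmetric.

\begin{lemma} \label{patterns}
$R$ is $I(\Gamma)$ if and only if every finite $\Gamma$-pattern is realized.
\end{lemma}

\begin{proof}
Suppose $\langle A_v\rangle$ witnesses $I(\Gamma)$, and let $B_v=\bigcup_{v\to w}A_w$. Each condition $(\eta,\nu)$ over $B_v$, as in Definition \ref{depth}(1), has infinitely many solutions in $A_v$. This is clear if $B_v$ is empty. Otherwise $B_v$ is infinite, so the condition has arbitrarily many pairwise incompatible extensions. Given a finite pattern, choose $a_p\in A_{\lambda(p)}$ in increasing order of $p$. The requirements on $a_p$ form a condition over $B_{\lambda(p)}$, so they can be met by a tuple not yet used.

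For the converse, we build a pattern on $\omega$. There are countably many triples $(v,\eta,\nu)$ with $v\in\Gamma$ and $\eta,\nu$ disjoint finite subsets of $\omega$. Assign to each its own integer $p$, larger than all members of $\eta\cup\nu$. Put $\lambda(p)=v$, $e(p,q)=1$ for $q\in\eta$, and $e(p,q)=0$ for $q\in\nu$. Define the remaining values arbitrarily. By compactness this pattern is realized, and the sets $A_v=\{a_p:\lambda(p)=v\}$ witness $I(\Gamma)$.
\end{proof}

\begin{cor} \label{basic} Let $\Gamma,\Delta$ be digraphs and $H$ a graph.
\begin{enumerate}
\item If $R$ is $I(\Gamma)$ and $\Delta\preceq\Gamma$, then $R$ is $I(\Delta)$.
\item Whether $R$ is $I(\Gamma)$ depends only on the isomorphism types of the finite induced subgraphs of $R$.
\item If $R$ is $I(H)$, then every finite graph $G\preceq H$ occurs as a subgraph of $R$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), compose the labeling of a finite $\Delta$-pattern with a homomorphism to $\Gamma$; this can only add requirements. (2) is immediate from Lemma \ref{patterns}. For (3), take $Z=G$, let $\lambda$ be a homomorphism to $H$, and let $e$ be constantly $1$.
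\end{proof}

In Definition \ref{depth}(2), different sets $S$ may be served by different parts of $A_i$. The next definition gives each of these parts its own vertex.

\begin{defn}
The digraph $\vec D(m,k)$ has as vertices the pairs $(i,S)$ with $i<m$, $S\subseteq m\setminus\{i\}$ and $|S|=k-1$. Its arcs are given by
\[ (i,S)\to(j,S')\iff j\in S. \]
Its underlying graph is denoted $D(m,k)$.
\end{defn}

For finite $m$, $\vec D(m,k)$ is the digraph $U_d(m,k)$ of \cite{STZ}.

\begin{obs} \label{translate}
$R$ is $I^m_k$ if and only if it is $I(\vec D(m,k))$. In particular, for finite $m$, $I^m_m$ is the same as $I(K_m)$.
\end{obs}

\begin{proof}
Suppose $\langle A_i:i<m\rangle$ witnesses $I^m_k$. Realize a finite pattern as in Lemma \ref{patterns}, choosing $a_p\in A_i$ when $\lambda(p)=(i,S)$. This is possible because the requirements on $a_p$ involve only elements of $\bigcup_{j\in S}A_j$. Conversely, if $\langle A_{(i,S)}\rangle$ witnesses $I(\vec D(m,k))$, then the sets $A_i=\bigcup_S A_{(i,S)}$ witness $I^m_k$.
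\end{proof}

\begin{expl}
The five vertices $(i,\{i+1,i+2\})$, with $i$ taken modulo $5$, form a clique in $D(5,3)$. On the other hand, $D(4,2)$ has no clique of size $4$: it would have six edges, and each of its vertices sends at most one arc to the other three. These two facts will explain why, under $NSOP_3$, $I^5_3$ implies $I^5_5$ but $I^4_2$ does not imply $I^4_4$.
\end{expl}

\section{Order and orientation} \label{s:orientation}

We now show that under $NSOP_3$ the property $I(\Gamma)$ depends only on $\overline\Gamma$. The first lemma applies to blocks the method of adjacent transpositions from Shelah's proof that an unstable theory has IP or the strict order property (\cite{Sh:c}, Theorem II.4.7). Compare also \cite{MS}, \S 8, which relates $SOP_3$ to asymmetry of inconsistency along an indiscernible sequence.

\begin{lemma} \label{interleave}
Let $T$ be $NSOP_3$, and let $\langle c_t:t\in\mathbb Q\rangle$ be indiscernible over the parameters of $\chi_0(x;y)$ and $\chi_1(x;y)$. Suppose that
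\[ \{\chi_0(x;c_t):t<0\}\cup\{\chi_1(x;c_t):t>0\} \]
is consistent. Then so is $\{\chi_0(x;c_{2t}):t\in\omega\}\cup\{\chi_1(x;c_{2t+1}):t\in\omega\}$.
\end{lemma}

\begin{proof}
An \emph{instance} of a finite binary word $\sigma$ is a formula $\bigwedge_i\chi_{\sigma(i)}(x;c_{t_i})$ with $t_0<t_1<\cdots$. Call $\sigma$ \emph{consistent} if one, and hence each, of its instances is consistent. Subsequences of consistent words are consistent. Let $\sigma^{(N)}$ be the result of repeating each letter of $\sigma$ $N$ times, and call $\sigma$ \emph{robust} if $\sigma^{(N)}$ is consistent for every $N\geq1$. By compactness it suffices to show that all words are robust.

The words $0\cdots01\cdots1$ are robust by hypothesis, and every word is obtained from one of these by repeatedly replacing $01$ with $10$. So suppose that $\sigma01\tau$ is robust, and fix $N$. We must show that $(\sigma10\tau)^{(N)}$ is consistent.

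Let $\gamma(x)$ be the conjunction of an instance of $\sigma^{(N)}$ with indices below $0$ and an instance of $\tau^{(N)}$ with indices above $1$. Take an increasing $\omega$-sequence of indices in $(0,1)$, and cut the corresponding $c_t$ into consecutive blocks $d_0,d_1,\dots$ of length $N$. Put
\[ \vp(x;y_1\dots y_N)=\gamma(x)\land\bigwedge_{l=1}^N\chi_0(x;y_l),\qquad
\psi(x;y_1\dots y_N)=\gamma(x)\land\bigwedge_{l=1}^N\chi_1(x;y_l). \]
For each $j$, any finite conjunction from
\[ \{\vp(x;d_i):i<j\}\cup\{\psi(x;d_i):i>j\} \]
is equivalent to an instance of a subsequence of $(\sigma01\tau)^{(M)}$ for some $M$. Hence this set has a realization $b_j$. As $T$ is $NSOP_3$, Theorem \ref{two} gives $i<j$ such that $\psi(x;d_i)\land\vp(x;d_j)$ is consistent. This formula is equivalent to an instance of $(\sigma10\tau)^{(N)}$.
\end{proof}

The next lemma restates, for several formulas at once, the property which Mutchnik calls o-maximality. As explained in the introduction, it can also be deduced from \cite{Mut} and \cite{Ch}.

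\begin{lemma} \label{tournament}
Let $T$ be $NSOP_3$ and let $(Z,\rhd)$ be a finite tournament. Suppose we are given formulas $\gamma_p(x_p)$ for $p\in Z$, formulas $\theta_{pq}(x_p,x_q)$ for $p\rhd q$, and tuples $\langle c^p_t:p\in Z,\ t<\omega\rangle$ such that
\begin{enumerate}
\item $\gamma_p(c^p_t)$ holds for all $p,t$;
\item $\theta_{pq}(c^p_t,c^q_s)$ holds whenever $p\rhd q$ and $s<t$.
\end{enumerate}
Then $\bigwedge_p\gamma_p(x_p)\land\bigwedge_{p\rhd q}\theta_{pq}(x_p,x_q)$ is consistent.
\end{lemma}

\begin{proof}
We use induction on $|Z|$; the case $|Z|\leq1$ is clear. Write $c_t=\langle c^q_t:q\in Z\rangle$. By Ramsey's theorem and compactness, we may assume that this sequence is indexed by $\mathbb Q$ and is indiscernible over the parameters of the given formulas. Fix $p\in Z$ and, with $y=\langle y^q:q\in Z\rangle$, let
\[ \chi_0(x;y)=\gamma_p(x)\land\bigwedge_{q:\ p\rhd q}\theta_{pq}(x,y^q),\qquad
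\chi_1(x;y)=\gamma_p(x)\land\bigwedge_{q:\ q\rhd p}\theta_{qp}(y^q,x). \]
The tuple $c^p_0$ witnesses the hypothesis of Lemma \ref{interleave}. So there is $a$ satisfying $\chi_0(a;c_{2t})$ and $\chi_1(a;c_{2t+1})$ for all $t\in\omega$. For $q\neq p$ and $t\in\omega$, define
\[
\begin{array}{lll}
d^q_t=c^q_{2t}, & \gamma'_q(x_q)=\gamma_q(x_q)\land\theta_{pq}(a,x_q) & \text{if } p\rhd q,\\[1mm]
d^q_t=c^q_{2t+1}, & \gamma'_q(x_q)=\gamma_q(x_q)\land\theta_{qp}(x_q,a) & \text{if } q\rhd p.
\end{array}
\]
These data satisfy (1) on $Z\setminus\{p\}$ by the choice of $a$. They satisfy (2) because $s<t$ implies $2s+1<2t$. Apply the inductive hypothesis to them, and take $x_p=a$.
\end{proof}

\begin{theorem} \label{forget}
Let $T$ be $NSOP_3$ and let $\Gamma$ be a digraph. Then every edge relation which is $I(\Gamma)$ is $I(\overline\Gamma)$.
\end{theorem}

\begin{proof}
Suppose $R$ is $I(\Gamma)$. By Lemma \ref{patterns}, it suffices to realize a given finite $\overline\Gamma$-pattern $(Z,\lambda,e)$.

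\step{Step 1: Orienting the pattern.}
Call $p,q\in Z$ \emph{linked} if their labels are adjacent in $\overline\Gamma$. Choose a tournament $\rhd$ on $Z$ such that, for linked $p,q$, $p\rhd q$ implies $\lambda(p)\to\lambda(q)$ in $\Gamma$. For $p\rhd q$, let $\theta_{pq}(x,y)$ be $x\neq y\land R^{e(p,q)}(x,y)$ if $p,q$ are linked, and $x\neq y$ otherwise.

\step{Step 2: Unrolling it into an array.}
This step is modeled on the helix in the proof of Theorem \ref{mal}. Order $\omega\times Z$ lexicographically and label $(t,p)$ by $\lambda(p)$. Give the pair $\{(t,p),(s,q)\}$ the value $e(p,q)$ if $p\neq q$, and $0$ otherwise. Regarded as a $\Gamma$-pattern, this has a realization $\langle c^p_t\rangle$, by Lemma \ref{patterns} and compactness. By the choice of $\rhd$, we have $\theta_{pq}(c^p_t,c^q_s)$ whenever $p\rhd q$ and $s<t$.

\step{Step 3: Applying $NSOP_3$.}
Lemma \ref{tournament}, with each $\gamma_p$ trivial, gives $\langle a_p:p\in Z\rangle$ with $\theta_{pq}(a_p,a_q)$ for all $p\rhd q$. These tuples are distinct. Since $R$ is symmetric, $R^{e(p,q)}(a_p,a_q)$ holds for all linked $p,q$, in either order, as required.
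\end{proof}

\section{Two kinds of counterexample} \label{s:examples}

\noindent In this section $T$ has IP. We construct edge relations which are $I^m_k$ but omit prescribed finite graphs, starting from a standard fact (see \cite{LS}, Lemma 2.2).

\begin{obs}
There is an edge relation $E$ which has every finite graph as an induced subgraph.
\end{obs}

\begin{proof}
Let $\chi(x;w)$ have IP, and let $E(xw,x'w')$ be $\chi(x;w')\land\chi(x';w)$. Given a finite graph $G$, IP provides distinct $b_q$ $(q\in G)$ and tuples $a_p$ $(p\in G)$ such that $\chi(a_p;b_q)$ holds exactly when $p,q$ are adjacent. The tuples $a_pb_p$ form an induced copy of $G$.
\end{proof}

Fix such an $E$, and fix $(m,k)$. Let $P$ be a definable set which has exactly $m$ elements if $m<\omega$, and is infinite if $m=\omega$. Let $L_{m,k}$ be the definable digraph whose vertices are the tuples $u=(u_0,\dots,u_{k-1})$ of distinct elements of $P$, with
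\[ u\to u'\iff u'_0\in\{u_1,\dots,u_{k-1}\}. \]
Then $\vec D(m,k)$ has a homomorphism to $L_{m,k}$, and every finite subdigraph of $L_{m,k}$ has a homomorphism to $\vec D(m,k)$. Note that $u\to u'$ implies $u_0\neq u'_0$. In formulas, $u\to u'$ is false unless both tuples are vertices of the digraph in question.

The first edge relation ignores the direction of the arcs:
\[ R_1(uy,u'y') := E(y,y')\land(u\to u'\ \lor\ u'\to u). \]

\begin{lemma} \label{R1}
The finite induced subgraphs of $R_1$ are, up to isomorphism, exactly the finite graphs $G\preceq D(m,k)$. Moreover, for every digraph $\Gamma$,
\[ R_1 \text{ is } I(\Gamma)\iff\overline\Gamma\preceq D(m,k). \]
In particular, $R_1$ is $I^m_k$.
\end{lemma}

\begin{proof}
Projection to $u$ sends edges of $R_1$ to edges of $\overline{L_{m,k}}$, and tuples with $u\notin L_{m,k}$ are isolated. So every finite subgraph of $R_1$ maps to $D(m,k)$. Conversely, a finite $G\preceq D(m,k)$ has a homomorphism $p\mapsto u^p$ to $\overline{L_{m,k}}$. If $\langle y^p\rangle$ is an induced copy of $G$ in $E$, then $\langle u^py^p\rangle$ is an induced copy of $G$ in $R_1$.

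Given a finite $D(m,k)$-pattern $(Z,\lambda,e)$, join $p,q\in Z$ when their labels are adjacent and $e(p,q)=1$. The resulting graph maps to $D(m,k)$ by $\lambda$, and an induced copy of it realizes the pattern. Hence $R_1$ is $I(D(m,k))$, and the implication from right to left follows from Corollary \ref{basic}(1).

Now suppose $R_1$ is $I(\Gamma)$. By the first paragraph and Corollary \ref{basic}(2), the same is true of the relation $R_1$ constructed in any other theory with IP. So we may assume that $T$ is the theory of the random graph, which is $NSOP_3$. By Theorem \ref{forget}, $R_1$ is $I(\overline\Gamma)$. By Corollary \ref{basic}(3), each finite subgraph of $\overline\Gamma$ occurs in $R_1$, and therefore maps to $D(m,k)$.
\end{proof}

The second edge relation uses an order to remember the direction of the arcs. For a definable digraph $L$ and a formula $Q(z,z')$, let
\[ R_{L,Q}(uyz,u'y'z') := E(y,y')\land\Big(\big(u\to u'\land Q(z',z)\big)\lor\big(u'\to u\land Q(z,z')\big)\Big). \]
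This formula is symmetric.

\begin{claim} \label{RLQ}
If $Q$ has an infinite chain and there is a homomorphism $f:\Gamma\to L$, then $R_{L,Q}$ is $I(\Gamma)$.
\end{claim}

\begin{proof}
Let $(Z,\lambda,e)$ be a finite $\Gamma$-pattern. Put $u^p=f(\lambda(p))$. Choose distinct $y^p$ such that $E^{e(p,q)}(y^p,y^q)$ for $p\neq q$, and choose $z^p$ such that $Q(z^q,z^p)$ for $q<p$. If $q<p$ and $\lambda(p)\to\lambda(q)$, the first disjunct holds of the pair $(u^py^pz^p,\,u^qy^qz^q)$. So this pair is an edge exactly when $e(p,q)=1$. Now apply Lemma \ref{patterns}.
\end{proof}

\begin{lemma} \label{R2}
If $T$ has IP and $SOP_3$, then some edge relation $R_2$ is $I^m_k$ and contains no $K_{k+1}$.
\end{lemma}

\begin{proof}
Let $Q$ and $\langle d_i:i<\omega\rangle$ witness $SOP_3$. For $i<j$ we have $\neg Q(d_{2j},d_{2i})$, since otherwise $d_{2i},d_{2i+1},d_{2j}$ would form a $3$-cycle. So $Q(z,z')\land\neg Q(z',z)$ also witnesses $SOP_3$, and we may assume that $Q$ is asymmetric. Let $R_2=R_{L,Q}$ with $L=L_{m,k}$. It is $I^m_k$ by Claim \ref{RLQ} and Observation \ref{translate}.

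Consider a finite clique of $R_2$ with at least two members. For any two of them, $Q$ holds between their $z$-coordinates in exactly one direction. The resulting tournament has no $3$-cycle, so it is a linear order. Let $uyz$ be its largest member. For every other member $u'y'z'$ we have $\neg Q(z,z')$, so $u\to u'$, that is, $u'_0\in\{u_1,\dots,u_{k-1}\}$. The entries $u'_0$ of these other members are distinct, since the members are pairwise adjacent. Hence the clique has at most $k$ members.
\end{proof}

\begin{rmk} \label{params}
Parameters are not essential. We may take $E$ and $Q$ without parameters, so that the only ones used are the $m$ elements of $P$, when $m$ is finite. Append these to the variables, and require adjacent vertices to carry the same list of $m$ distinct elements. The result is a disjoint union of graphs of the kind just described, together with isolated vertices, and Lemmas \ref{R1} and \ref{R2} remain true of it.
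\end{rmk}

\begin{rmk}
Symmetry is essential, already in Theorem \ref{mal}. Definition \ref{depth}, Lemma \ref{patterns} and Observation \ref{translate} apply unchanged to formulas which are not symmetric, and they show that $R_0(uy,u'y'):=E(y,y')\land u\to u'$ is $I^m_k$. If $R_0$ were $I^{k+1}_{k+1}$, we could choose $u^0,\dots,u^k\in L_{m,k}$ with $u^j\to u^i$ for all $i<j$. This would put $k$ distinct elements in $\{u^k_1,\dots,u^k_{k-1}\}$. So without symmetry, every failure of depth occurs in the theory of the random graph.
\end{rmk}

\section{Comparing the graphs $D(m,k)$} \label{s:graphs}

\noindent This section is purely combinatorial. Write
\[ \rho(m,k)=\min(m,2k-1). \]
The following count is familiar from the theory of directed local colorings; see \cite{ST}.

\begin{obs} \label{clique}
The largest clique of $D(m,k)$ has size $\rho(m,k)$. If $m$ is finite, then $D(m,k)\preceq K_m$.
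\end{obs}

\begin{proof}
Adjacent vertices have different first coordinates. This proves the second assertion, and shows that a clique has size $s\leq m$. It also shows that each vertex of a clique sends at most $k-1$ arcs to the others. Thus $\binom s2\leq s(k-1)$ for a finite clique, and $s\leq 2k-1$.

Conversely, let $\rho=\rho(m,k)$, so that $k\leq\rho\leq 2k-1$. Consider the vertices $(i,\{i+1,\dots,i+k-1\})$ for $i<\rho$, with addition modulo $\rho$. If $i\neq j$, one of $i-j$ and $j-i$ has residue between $1$ and $k-1$. So these vertices form a clique.
\end{proof}

Cliques do not distinguish $D(m,k)$ from $D(m+1,k)$ once $m\geq 2k-1$. For that we use the averaging argument of Albertson and Collins \cite{AC}, and the description of the edge-free subsets of $D(m,k)$ in \cite{STZ}. The case of equality is handled as in the standard treatment of Kneser graphs (\cite{GR}, \S7.9), by means of the following theorem.

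\begin{cited} \label{ekr} \emph{(Erd\H{o}s--Ko--Rado; see \cite{GR}, \S7.8)}
Let $n>2r$, and let $\mathcal F$ be a family of pairwise intersecting $r$-element subsets of $n$. Then $|\mathcal F|\leq\binom{n-1}{r-1}$, with equality only if $\mathcal F$ consists of all the $r$-element sets containing some fixed point.
\end{cited}

\begin{propn} \label{width}
For finite $m$, there is no homomorphism from $D(m+1,k)$ to $D(m,k)$.
\end{propn}

\begin{proof}
Let $n=m+1$ and $D=D(n,k)$. Suppose that $f:D\to D(m,k)\subseteq D$ is a homomorphism. Thus the point $m$ appears in no vertex in the image of $f$.

\step{Step 1: Pulling back the largest edge-free sets.}
For $X\subseteq n$, let
\[ J_X=\{(i,S)\in D: i\in X,\ S\cap X=\emptyset\}. \]
This set spans no edges, and has size $g(|X|)$, where $g(r)=r\binom{n-r}{k-1}$. Any edge-free subset of $D$ is contained in $J_X$, where $X$ is its set of first coordinates.

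Let $r$ maximize $g$, and let $X,Y$ range over the $r$-element subsets of $n$. Each vertex lies in the same number of sets $J_X$, so
\[ \sum_X|f^{-1}(J_X)|=\sum_X|J_X|=\binom nr g(r). \]
Each $f^{-1}(J_X)$ is edge-free, so has size at most $g(r)$, and therefore exactly $g(r)$. Hence
\begin{equation} \label{pull}
f^{-1}(J_X)=J_{F(X)}
\end{equation}
for some $F(X)\subseteq n$ whose size also maximizes $g$.

Among the pairs $(v,X)$ with $f(v)\in J_X$, we compute the proportion with $m\in X$ in two ways. Each $X$ occurs equally often, so the proportion is $r/n$. For fixed $v$, with $f(v)=(a,S')$, the set $X\setminus\{a\}$ ranges over the $(r-1)$-element subsets of $n\setminus(S'\cup\{a\})$. The latter set has size $n-k$ and contains $m$, so the proportion is also $(r-1)/(n-k)$. It follows that $n=rk$. In particular $r\geq2$, the maximizer $r$ is unique, and $|F(X)|=r$.

\step{Step 2: $F$ preserves disjointness.}
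Suppose $F(X)\cap F(Y)\neq\emptyset$. At least $n-2r+1\geq k-1$ points lie outside $F(X)\cup F(Y)$, so $J_{F(X)}$ and $J_{F(Y)}$ share a vertex. By (\ref{pull}), so do $J_X$ and $J_Y$, and hence $X\cap Y\neq\emptyset$.

\step{Step 3: The case $k\geq3$.}
By Step 2, each family $\mathcal F_i=\{X:i\in F(X)\}$ is pairwise intersecting. Also
\[ \sum_{i<n}|\mathcal F_i|=r\binom nr=n\binom{n-1}{r-1}. \]
As $n>2r$, Theorem \ref{ekr} gives $\pi:n\to n$ such that $i\in F(X)\iff\pi(i)\in X$.

Let $i\neq j$. Choose a vertex $(i,S)$ with $j\in S$, and write $f(i,S)=(a,S')$. Since $n-k\geq r$, some $X$ contains $a$ and avoids $S'\cup\{m\}$. By (\ref{pull}), $i\in F(X)$ and $j\notin F(X)$, so $\pi(i)\in X$ and $\pi(j)\notin X$. Hence $\pi(i)\neq m$ and $\pi(i)\neq\pi(j)$. So $\pi$ is an injection of $m+1$ into $m$, a contradiction.

\step{Step 4: The case $k=2$.}
Now $n=2r$, so by Step 2, $F$ commutes with complementation. Let $h_i(X)$ and $\xi_a(X)$ be the indicator functions of the conditions $i\in F(X)$ and $a\in X$, regarded as vectors in $\mathbb R^{\binom nr}$. If $f(i,\{j\})=(a,\{b\})$, then (\ref{pull}) says that $h_i(1-h_j)=\xi_a(1-\xi_b)$ pointwise. Passing to complements gives $(1-h_i)h_j=(1-\xi_a)\xi_b$. Subtracting,
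\[ h_i-h_j=\xi_a-\xi_b. \]
All the vectors $\xi_a-\xi_b$ with $a\neq b$ have the same positive length. So $h_0,\dots,h_m$ are the vertices of a regular simplex, and their differences span a space of dimension $m$. But these differences lie in the span of the $m-1$ vectors $\xi_a-\xi_0$, $0<a<m$, a contradiction.
\end{proof}

\begin{concl} \label{homs}
Suppose $k\leq k'$. Then $D(m',k')\preceq D(m,k)$ if and only if either $k'=k$ and $m'\leq m$, or $k'>k$ and $m'\leq\rho(m,k)$.
\end{concl}

\begin{proof}
If $k'=k$, use Proposition \ref{width} and the fact that the graphs $D(m,k)$ increase with $m$. Suppose $k'>k$. If $m'\leq\rho(m,k)$, then $D(m',k')\preceq K_{m'}\preceq D(m,k)$ by Observation \ref{clique}. Conversely, homomorphisms are injective on cliques, so $D(m',k')\preceq D(m,k)$ implies $\min(m',2k'-1)\leq\rho(m,k)$. Since $2k'-1>\rho(m,k)$, this gives $m'\leq\rho(m,k)$.
\end{proof}

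\section{Calibrating depth} \label{s:main}

\subsection{The main theorems}
Recall that $T$ \emph{separates} one property from another if some edge relation of $T$ has the first and not the second. We first decide, for all values of the parameters, whether separation implies $SOP_3$.

\begin{theorem} \label{criterion}
Let $(m,k)$ and $(m',k')$ be arbitrary.
\begin{enumerate}
\item If $D(m',k')\preceq D(m,k)$, then every theory which separates $I^m_k$ from $I^{m'}_{k'}$ has IP and $SOP_3$.
\item Otherwise, $T$ separates $I^m_k$ from $I^{m'}_{k'}$ if and only if $T$ has IP. In particular, the theory of the random graph separates them.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases separation implies IP, since an $I^m_k$ formula has IP.

(1) Let $T$ be $NSOP_3$ and let $R$ be $I^m_k$. By Observation \ref{translate} and Theorem \ref{forget}, $R$ is $I(D(m,k))$. Since $\vec D(m',k')\preceq D(m',k')\preceq D(m,k)$, Corollary \ref{basic}(1) and Observation \ref{translate} show that $R$ is $I^{m'}_{k'}$.

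(2) If $T$ has IP, then $R_1$ is $I^m_k$ and not $I(\vec D(m',k'))$, by Lemma \ref{R1}.
\end{proof}

\begin{theorem} \label{main}
Suppose $k\leq k'$, and let $T$ be a complete theory.
\begin{enumerate}
\item If $k'=k$ and $m'\leq m$, then $T$ does not separate $I^m_k$ from $I^{m'}_{k'}$.
\item If $k'>k$ and $m'\leq\min(m,2k-1)$, then $T$ separates $I^m_k$ from $I^{m'}_{k'}$ if and only if $T$ has IP and $SOP_3$.
\item In all other cases, $T$ separates $I^m_k$ from $I^{m'}_{k'}$ if and only if $T$ has IP.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) is clear from the definition. Part (3) and the forward direction of (2) follow from Theorem \ref{criterion} and Conclusion \ref{homs}. For the other direction of (2), take $R_2$ from Lemma \ref{R2}. It is $I^m_k$. If it were $I^{m'}_{k'}$, it would be $I^{k+1}_{k+1}$, and so would contain $K_{k+1}$ by Observation \ref{translate} and Corollary \ref{basic}(3).
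\end{proof}

\begin{cor}
Let $2\leq k<m<\omega$. The existence of an edge relation which is $I^m_k$ but not $I^m_m$ implies $SOP_3$ if and only if $k>m/2$.
\end{cor}

Theorem \ref{mal} is the case $k=m-1$. Below the threshold, more sets do not help: by Theorem \ref{main}(3), even $I^\omega_k$ fails to imply $I^{2k}_{k+1}$ in the theory of the random graph.

\begin{rmk}
Theorem \ref{main} leaves out the case $k'<k$, where the second property asks for less depth than the first. There Theorem \ref{criterion} still applies, but we do not have a closed form for its condition, nor do we claim a converse to its first clause.

A closed form would have to include the extremal function for cover-free families \cite{EFF}. Indeed, let $m\leq 2k-1$ and $m'<\omega$. By Observation \ref{clique}, the condition then says that $D(m',k')$ has a proper coloring with $m$ colors. This holds exactly when there are sets $X_i\subseteq m$ $(i<m')$, none contained in the union of $k'-1$ others. Given a coloring, let $X_i$ be the set of colors of the vertices $(i,S)$. Given the sets, color $(i,S)$ by a point of $X_i\setminus\bigcup_{j\in S}X_j$.
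\end{rmk}

\subsection{Edge density}
One motivation for Theorem \ref{mal} was that a pairwise random constellation need not have finite approximations in the sense of Szemer\'edi regularity. We can now say how large an approximation $NSOP_3$ guarantees.

Recall that a pair $(X,Y)$ of disjoint finite sets is \emph{$\epsilon$-regular} if the edge density of $(X',Y')$ is within $\epsilon$ of that of $(X,Y)$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\geq\epsilon|X|$ and $|Y'|\geq\epsilon|Y|$. As in \cite{Mal}, \S3, let $\alpha_R(n)$ be the largest number of edges omitted by $R$ on a set of $n$ vertices. Let $t_s(n)$ be the number of edges in the balanced complete $s$-partite graph on $n$ vertices. Tur\'an's theorem says that a graph on $n$ vertices without $K_{s+1}$ has at most $t_s(n)$ edges.

\begin{cor}
Let $T$ be $NSOP_3$, let $R$ be an $I^m_k$ edge relation, and let $\rho=\rho(m,k)$.
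\begin{enumerate}
\item For all $\delta\in[0,1]$, $\epsilon>0$ and sufficiently large $N$, there are $\rho$ disjoint sets of size $N$ such that each pair is $\epsilon$-regular with density within $\epsilon$ of $\delta$.
\item $\alpha_R(n)\geq t_\rho(n)$ for all $n$.
\end{enumerate}
In every theory with IP, some $I^m_k$ edge relation has $\alpha_R(n)=t_\rho(n)$ for all $n$. In every theory with IP and $SOP_3$, some $I^m_k$ edge relation has $\alpha_R(n)=t_k(n)$ for all $n$.
\end{cor}

\begin{proof}
By Theorem \ref{forget} and Observation \ref{clique}, $R$ is $I(K_\rho)$. So we may prescribe arbitrarily the edges between $\rho$ disjoint finite sets. For (2), prescribe no edges. For (1), prescribe each edge independently with probability $\delta$. By Chernoff's inequality, two given subsets of different parts, each of size at least $\epsilon N$, have density within $\epsilon/3$ of $\delta$ except with probability $e^{-\Omega(N^2)}$. There are at most $\rho^24^N$ such pairs, so for large $N$ some prescription works.

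For the last two assertions, take $\neg R_1$ and $\neg R_2$, noting that negation preserves $I^m_k$. The relation $R_1$ is $I(K_\rho)$ and omits $K_{\rho+1}$, by Lemma \ref{R1} and Observation \ref{clique}. The relation $R_2$ is $I(K_k)$ and omits $K_{k+1}$. Now apply Corollary \ref{basic}(3) and Tur\'an's theorem.
\end{proof}

\subsection{Longer cycles}
By Theorem \ref{main}, no failure of depth implies more than IP and $SOP_3$. Other digraphs, however, detect the rest of Shelah's hierarchy. The argument again uses the helix of \cite{Mal}, whose connection with $SOP_n$ is pointed out in \cite{Mut}.

A finite graph is a \emph{core} if each of its endomorphisms is an automorphism. Fix $n\geq3$ and a core $H$ with an induced cycle $v_0,\dots,v_{n-1}$, indexed modulo $n$. For odd $n$, the cycle itself will do. For general $n$ one can use a Kneser graph, whose vertices are the $r$-element subsets of a set of size $N>2r$, adjacent when disjoint. These graphs are cores (\cite{GR}, \S7.9). Every finite graph is an induced subgraph of one: represent each vertex by the set of non-edges containing it, padded with new points.

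Order the vertices of $H$ outside the cycle linearly. Let $\Gamma$ be the orientation of $H$ in which $v_{i+1}\to v_i$, the edges with one end on the cycle point away from the cycle, and the remaining edges point from the larger vertex to the smaller.

\begin{theorem}
With $n$, $H$, $\Gamma$ as above, $T$ separates $I(\Gamma)$ from $I(H)$ if and only if $T$ has IP and $SOP_n$.
\end{theorem}

\begin{proof}
Suppose that $T$ has IP and that $Q$ witnesses $SOP_n$. Let $L$ be a copy of $\Gamma$, defined with parameters. By Claim \ref{RLQ}, $R_{L,Q}$ is $I(\Gamma)$. If it were $I(H)$, it would contain a copy of $H$. Projection of this copy to the coordinate $u$ is an endomorphism of $H$, hence an automorphism. So there are tuples $v_iy_iz_i$ $(i<n)$ such that cyclically consecutive ones are adjacent. Since $v_i\to v_{i+1}$ is not an arc, we obtain $Q(z_i,z_{i+1})$ for all $i$ modulo $n$, a contradiction.

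Conversely, let $\langle A_v:v\in\Gamma\rangle$ witness that $R$ is $I(\Gamma)$. Then $T$ has IP. Assuming $NSOP_n$, we realize a given finite $H$-pattern $(Z,\lambda,e)$. Write $Z_v=\lambda^{-1}(v)$. It is enough to meet the edge requirements with tuples that are distinct within each $Z_v$. For we can then do this for the pattern in which each point is replaced by $|Z|$ copies, and choose distinct representatives one at a time.

First choose tuples in $A_v$ for the points of $Z_v$, as $v$ runs in increasing order through the vertices outside the cycle, just as in Lemma \ref{patterns}. Let $C$ be the set of tuples chosen. Let $x=(x_0,\dots,x_{n-1})$, where $x_i$ is a list of variables indexed by $Z_{v_i}$. Let $\gamma_i(x_i)$ say that the entries of $x_i$ are distinct and have the required edges and non-edges to $C$. Let $\theta_i(x_i,x_{i+1})$ state the requirements between $Z_{v_i}$ and $Z_{v_{i+1}}$. Put
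\[ Q(x,x') := \bigwedge_{i<n}\big(\gamma_i(x_i)\land\theta_i(x_i,x'_{i+1})\big). \]

We build an infinite chain $\langle c^t:t<\omega\rangle$ for $Q$ by induction on $t$, taking the entries of $c^t_i$ to be unused elements of $A_{v_i}$. The requirements on $c^t_{i+1}$ are $\gamma_{i+1}(c^t_{i+1})$ and $\theta_i(c^s_i,c^t_{i+1})$ for $s<t$. They involve only finitely many elements of the sets $A_w$ with $v_{i+1}\to w$, so they can be met.

By $NSOP_n$, there are $b^0,\dots,b^{n-1}$ with $Q(b^i,b^{i+1})$ for all $i$ modulo $n$. In particular, $\gamma_i(b^i_i)$ and $\theta_i(b^i_i,b^{i+1}_{i+1})$ hold for each $i$. As the cycle is induced, there are no further requirements, and $C$ together with $b^0_0,\dots,b^{n-1}_{n-1}$ gives the desired tuples.
\end{proof}

\end{document}
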